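# Explicit resolutions of the operads of props and of unital operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obradović described the minimal model of the coloured operad of non-unital non-symmetric operads by polytopes. We extend her theorem, over any commutative ring, to a class of operads that includes the operad of props, which has no polytopal minimal model. A homotopy prop has one operation for each linear extension of each graph, subject to the $A_\infty$ relations and to shuffle relations. We then resolve the operads of unital operads, dioperads, properads and props, and we construct unital operahedra.

## 1. Introduction

Let $\mathcal O$ be the coloured operad whose algebras are non-unital non-symmetric operads. Van der Laan [vdL] proved that it is Koszul. The main theorem of Obradović [Ob, Theorem 3] describes its minimal model $\mathcal O_\infty$ in characteristic zero. The part of $\mathcal O_\infty$ lying over a planar tree is the chain complex of a polytope, now called an operahedron. The best related results known to me are the following.

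* **Connected graphs.** Ward [Wa], Batanin–Markl–Obradović [BMO] and Kaufmann–Ward [KW] obtained explicit minimal models for modular operads, wheeled properads and, more generally, cubical Feynman categories. Stoeckl [St] observed that Galashin's poset associahedra [Ga] give the model for properads.
* **Props.** Stoeckl [St] proved with Gröbner bases that the operad of props is Koszul, so its minimal model is the cobar construction of its Koszul dual. He showed that this model is not polytopal, and raised the problem of finding a simpler combinatorial model.
* **Units.** All these results concern non-unital structures. For unital associative algebras there are the resolutions of [FOOO, Lyu, HM] and the unital associahedra of Muro and Tonks [MT]. Curien and Laplante-Anfossi [CL] list the existence of unital operahedra as an open question.

**What is new.**

* Theorem A gives one explicit model, over any commutative ring, which specializes both to $\mathcal O_\infty$ and to non-polytopal cases.
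* Theorem B is the case of props. It solves Stoeckl's problem for props and counts the generators over each graph.
* Theorem C gives explicit resolutions in the unital case, including unital props.
* Theorem D constructs unital operahedra, and their analogues for properads.

No earlier Koszulity theorem is used. Wheeled structures are not treated.

**Sources of ideas.** The reduction to a Koszul complex is standard [LV, Chapter 6]. The deletion–contraction argument is modelled on those of Orlik–Solomon and Varchenko–Gelfand for hyperplane arrangements. Mixed graphs without arcs are the setting of Lyskov's contractads [Lys]. Linear extensions also count the spheres in the related work of Jenča and Sarkoci [JS] on order-preserving partitions. Corks and homotopy units come from [FOOO, Lyu, MT], and weighted trees from [BV].

## 2. Statements

Throughout, $k$ is a commutative ring. Operads are symmetric and coloured by a groupoid, as in [Wa, St]. We use homological grading and the Koszul sign rule, and $\downarrow$ lowers degrees by one.

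### 2.1 Graph operads

A *wheel-free graph* $\Gamma$ has a finite nonempty set of vertices, each with numbered inputs and outputs. Some outputs are joined to inputs by edges, with no directed cycle. The remaining inputs and outputs are numbered too.

These graphs are the operations of an operad $\mathsf{Prop}$ in sets. Its colours are the pairs $(m,n)$, with automorphism group $\Sigma_m\times\Sigma_n$. The inputs of the operation $\Gamma$ are its vertices, and composition is substitution into a vertex. The algebras are the non-unital props.

Restricting to connected graphs, trees or rooted trees gives the operads of properads, dioperads and operads. Planar rooted trees, with no automorphisms of colours, give $\mathcal O$. We call these four the *connected cases*.

### 2.2 The general model

A *mixed graph* $G$ has a finite nonempty vertex set $V$, a set of *arcs* $a\to b$ with $a\neq b$, and a set of *links*. A link is an unordered pair of distinct vertices not joined by an arc. We call $G$ *acyclic* if its arcs form no directed cycle, where $a\to b\to a$ counts as a cycle. Connectedness refers to arcs and links together.

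Write $G|T$ for an induced subgraph, $G\setminus e$ for $G$ without the link $e$, and $G^0$ for $G$ without any links. For a partition $\pi$ of $V$, the vertices of $G/\pi$ are the blocks. Distinct blocks are joined by an arc $B\to B'$ if $G$ has an arc from $B$ to $B'$. They are joined by a link if $G$ has a link but no arc between them. The graph $G/T$ is obtained by contracting the single subset $T$.

A partition $\pi$ is *admissible* if $G/\pi$ is acyclic and $G|B$ is connected for every block $B$. A subset $T$ is a *tube* if $G/T$ is acyclic and $G|T$ is connected.

A *partial orientation* of $G$ is a link-free graph $D$ on $V$ obtained by orienting some links and deleting the others. Let $AO(G)$ be the set of acyclic ones in which every link is oriented. Put $a(G)=|AO(G)|$ and $F(G)=\mathbb Z\,AO(G)$, and define
$$[D]=\sum_{D'\in AO(G),\ D'\supseteq D}D'\ \in F(G).$$
We set $[D]=0$ for any $D$ with a directed cycle. Let $R(G)$ be the span of the $[D]$ with $D$ disconnected, and put
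$$E(G)=F(G)/R(G),\qquad C(G)=E(G)\otimes\omega(V).$$
Here $\omega(V)$ is the top exterior power of the sum-zero sublattice of $\mathbb ZV$, placed in degree $|V|-1$. For $\emptyset\ne T\subseteq V$, each $o\in\omega(V)$ can be written $o=o'\wedge o''$, with $o'\in\omega(V/T)$ lifted arbitrarily and $o''\in\omega(T)$.

Call a partition *closed* if no arc joins two different blocks, and put
$$\beta(G)=\sum_{\rho\text{ closed}}(-1)^{|\rho|-1}(|\rho|-1)!\prod_{B\in\rho}a(G|B).$$

**Definition.** Let $Q$ be an operad in sets with no nullary operations, whose unary operations are the isomorphisms of colours. A *shape* on $Q$ assigns to each operation $q$ a connected acyclic mixed graph $G(q)$ on its set of inputs. It must be compatible with renaming inputs and unchanged by isomorphisms of colours. We also require:

1. There is a factorization $q=q'\circ_Tq''$, where $q''$ has input set $T$, if and only if $T$ is a tube of $G(q)$.
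2. This factorization is unique up to isomorphism of the intermediate colour, and $G(q')=G(q)/T$, $G(q'')=G(q)|T$.

We write $q'=q/T$ and $q''=q|T$.

In the connected cases, let $G(\Gamma)$ have an arc $a\to b$ whenever $\Gamma$ has an edge from $a$ to $b$, and no links. For $\mathsf{Prop}$, take the same arcs and make *every other pair a link*. These are shapes. Indeed, the inner factor of a factorization must be the full subgraph on $T$, since otherwise the outer factor has a loop. The tube condition says exactly that both factors are allowed.

For $q$ with $n\geq2$ inputs put $X_q={\downarrow}C(G(q))\otimes k$, and write $\langle q,D,o\rangle={\downarrow}([D]\otimes o)$. Let $Q_\infty$ be the free graded operad on $\bigoplus_qX_q$, with
$$d\langle q,D,o\rangle=\sum_{\substack{T\text{ tube}\\2\le|T|<n}}(-1)^{n-|T|}\,\langle q/T,D/T,o'\rangle\circ_T\langle q|T,D|T,o''\rangle.\tag{1}$$
Define $\varepsilon:Q_\infty\to kQ$ by $\varepsilon\langle q,a\to b,\,b-a\rangle=q$ on binary generators, and by zero on the others.

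**Theorem A.** *For every operad $Q$ with a shape, $Q_\infty$ is a dg operad and $\varepsilon$ is a quasi-isomorphism. The module $X_q$ is free of rank $\beta(G(q))$ and lies in degree $n-2$.*

The differential is quadratic. So over a field of characteristic zero, $Q_\infty$ is the minimal model.

For $Q=\mathcal O$ there is one generator per tree, and the tubes are the subtrees. Formula (1) is then Obradović's differential, up to sign conventions. Thus her theorem is a special case.

### 2.3 Props

A *linear extension* of $\Gamma$ is an ordering $\ell=(v_1,\dots,v_n)$ of its vertices in which all edges point forward.

**Theorem B.** *The resolution $\mathsf{Prop}_\infty$ is free on the collection spanned by symbols $m_{\Gamma,\ell}$ of degree $n-2$, where $\Gamma$ has $n\ge2$ vertices and $\ell$ is a linear extension, modulo the relations*
$$\sum_{\ell\text{ a shuffle of }\ell_1,\ell_2}\operatorname{sgn}(\ell)\,m_{\Gamma_1\sqcup\Gamma_2,\ell}=0.$$
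*Here $\ell_i$ is a linear extension of $\Gamma_i$, and the sign is taken relative to the concatenation $\ell_1\ell_2$. The differential is*
$$d\,m_{\Gamma,\ell}=\sum_{\substack{p+q+r=n\\2\le q<n}}(-1)^{p+qr}\,m_{\Gamma/T,\ell/T}\circ_Tm_{\Gamma|T,\ell|T},\qquad T=\{v_{p+1},\dots,v_{p+q}\}.$$
*For connected $\Gamma$, the linear extensions form a basis of $X_\Gamma$. In general $X_\Gamma$ is free of rank $\beta(G(\Gamma))$, where $a$ counts linear extensions.*

For example, the graph $a\to c\leftarrow b$ carries two generators. Their boundaries are $(ab)c-a(bc)$ and $(ab)c-b(ac)$.

### 2.4 Units

Let $Q$ be $\mathsf{Prop}$ or one of the connected cases. The operad $uQ$ of the corresponding unital structures is obtained as follows. In the connected cases, add the vertex-free edge as a nullary operation. For props, allow any number of vertex-free edges as components, and allow the empty graph.

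The *unit colours* are $(1,1)$ and, for props only, $(0,0)$. The vertex-free edge and the empty graph are the *units*.

A *corked graph* $(\Gamma,S)$ is an operation $\Gamma$ of $Q$ together with a set $S$ of vertices of unit colour, called *corks*. We consider it up to renaming the corks. *Erasing* a cork means substituting the unit into it. Let $G_S(\Gamma)$ be $G(\Gamma)$ with all links at the $(1,1)$-vertices of $S$ deleted. By Lemma 2 below, $C(G_S(\Gamma))$ is a direct summand of $C(G(\Gamma))$. In the connected cases the two are equal.

For each unit colour, freely adjoin to $Q_\infty$ nullary operations $u$ of degree $0$ and $f$ of degree $1$. Extend the differential by $f\mapsto u$, and call it $d_1$. Let $uQ_\infty$ be the graded suboperad generated by the $u$'s and the elements
$$x(f_S),\qquad x\in{\downarrow}C(G_S(\Gamma))\otimes k.$$
Here $(\Gamma,S)$ has at least two vertices, and $f$ is inserted at every input in $S$. Absorbing each $f$ into the generator that receives it shows that $uQ_\infty$ is free on this collection.

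Let $p:uQ_\infty\to k\,uQ$ extend $\varepsilon$, send each $u$ to the unit, and kill the generators of positive degree. Let $d_0$ be the derivation that vanishes on all generators except those with two vertices and one cork $s$, where
$$d_0\,x(f_s)=-p(x(u_s)).$$
This is a multiple of an isomorphism of colours, because $x=0$ if $s$ is an isolated $(1,1)$-vertex.

**Theorem C.** *In the case of props, assume $\mathbb Q\subseteq k$. Then $d=d_1+d_0$ is a differential on $uQ_\infty$, and $p$ is a quasi-isomorphism. The generators without corks generate the dg suboperad $Q_\infty$.*

A constant term such as $d_0$ is unavoidable. Without one, killing all generators would induce an operad map out of $k\,uQ$ that kills the units but not the identities. This is impossible, since some binary operation composed with a unit is an identity.

**Theorem D.** *In each connected case there are contractible CW complexes $W(q)$, for $q\in uQ$, which form a topological operad with cellular compositions. Its cellular chain operad is $uQ_\infty$ over $\mathbb Z$.*

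For $Q=\mathcal O$ these are the unital operahedra. The cork-free cells of $W(q)$ are the faces of the operahedron of $q$. For linear trees the construction is that of Muro and Tonks.

## 3. The generators

In this section mixed graphs need not be connected or acyclic.

**Lemma 1.** *For $\emptyset\neq T\subseteq V$ there is a linear map $\Delta_T:F(G)\to F(G/T)\otimes F(G|T)$ such that, for every partial orientation $D$,*
$$\Delta_T[D]=[D/T]\otimes[D|T].\tag{2}$$
*It descends to $E$, where it vanishes unless $T$ is a tube.*

*Proof.* Define $\Delta_T$ by (2) on the basis $AO(G)$. The map $D'\mapsto(D'/T,D'|T)$ is a bijection
$$\{D'\in AO(G):D'/T\text{ acyclic}\}\longrightarrow AO(G/T)\times AO(G|T).$$
Its inverse orients the links inside $T$ by the second component and all other links by the first. The result is acyclic, because a directed cycle would lie in $T$ or project to a closed directed walk. Moreover, $D'\supseteq D$ if and only if $D'/T\supseteq D/T$ and $D'|T\supseteq D|T$. This proves (2).

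If $D$ is disconnected, so is $D/T$ or $D|T$, so $\Delta_T$ descends. Finally, $E$ vanishes on graphs that are disconnected or not acyclic. ∎

Combining (2) with $o\mapsto o'\otimes o''$ gives $\Delta_T:C(G)\to C(G/T)\otimes C(G|T)$. Contraction and restriction of $D$ are associative for nested subsets and commute for disjoint subsets. The same holds, with Koszul signs, for the wedge product. Hence the maps $\Delta_T$ satisfy the cooperad axioms.

**Lemma 2.** *The group $E(G)$ is free of rank $\beta(G)$. For each link $e=\{a,b\}$ there is an exact sequence*
$$0\to E(G\setminus e)\xrightarrow{\,i\,}E(G)\xrightarrow{\,j\,}E(G/e)\to0.$$
*Here $i[D]=[D]$, and $j[D]$ is $[D/e]$, $-[D/e]$ or $0$ according as $D$ contains $a\to b$, $b\to a$ or neither.*

*Proof.* **Right exactness.** Both maps are defined on $F$, the map $j$ by Lemma 1. An element of $AO(G\setminus e)$ has two acyclic completions if no directed path joins $a$ and $b$, and one otherwise. Contracting $e$ gives a bijection from the elements of the first kind to $AO(G/e)$, and $j$ kills the completions of the others. Hence
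$$0\to F(G\setminus e)\to F(G)\to F(G/e)\to0$$
is exact. Both maps preserve $R$. Also $j$ maps $R(G)$ onto $R(G/e)$, since a disconnected partial orientation of $G/e$ lifts to one of $G$ containing $a\to b$. So the sequence in the lemma is exact, except possibly on the left.

**An upper bound.** Möbius inversion in the lattice of partitions of the set of components of $G^0$ shows that $\beta$ is characterized by
$$a(G)=\sum_{\rho\text{ closed}}\ \prod_{B\in\rho}\beta(G|B).\tag{3}$$
The graphs $G$ and $G\setminus e$ have the same closed partitions. Those of $G/e$ correspond to the ones in which $a$ and $b$ share a block $B_0$. Substituting (3) in $a(G)-a(G\setminus e)-a(G/e)=0$ gives a sum over these partitions:
$$\sum_\rho\Big(\beta(G|B_0)-\beta((G|B_0)\setminus e)-\beta((G|B_0)/e)\Big)\prod_{B\ne B_0}\beta(G|B)=0.$$
By induction on $|V|$ it follows that $\beta(G)=\beta(G\setminus e)+\beta(G/e)$.

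Suppose that $G$ has no links. By (3), $\beta(G)$ is $1$ if $G$ is connected and acyclic, and $0$ otherwise. Correspondingly, $E(G)$ is $\mathbb Z$ or $0$. Induction on the number of links now shows that every $E(G)$ is generated by $\beta(G)$ elements.

**Freeness.** For closed $\rho$ there is an associative product
$$\bigotimes_{B\in\rho}F(G|B)\to F(G),\qquad\bigotimes_B[D_B]\mapsto\Big[\bigsqcup_BD_B\Big].$$
The images of the products with $\rho\ne\{V\}$ span $R(G)$. For each nonempty union $B$ of components of $G^0$, choose $\beta(G|B)$ elements of $F(G|B)$ that generate $E(G|B)$. By induction on $|V|$, their products span $F(G)$, and those with $\rho\neq\{V\}$ span $R(G)$.

By (3) there are exactly $a(G)$ products, so they form a basis of $F(G)$. Thus $E(G)$ is free of rank $\beta(G)$. Since the ranks add, $i$ is injective. ∎

## 4. The Koszul complex

For a connected acyclic mixed graph $G$ on two vertices, define an isomorphism $\kappa:C(G)\to\mathbb Z$ by $\kappa([a\to b]\otimes(b-a))=1$. This is consistent for a link, since then $[a\to b]+[b\to a]=0$.

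For an acyclic mixed graph $G$ put
$$K(G)=\bigoplus_{\pi\text{ admissible}}C(G/\pi),\qquad\partial=\sum_T(1\otimes\kappa)\Delta_T,$$
where $T$ runs over the two-element tubes of $G/\pi$. By (2),
$$\partial([D]\otimes o)=\sum_{B\to B'\text{ in }D}[D/\{B,B'\}]\otimes o',\qquad o=o'\wedge(B'-B).\tag{4}$$
This formula depends only on $D$. So the inclusions $i$ of Lemma 2 commute with $\partial$.

**Lemma 3.** *We have $\partial^2=0$. If $G$ has no links and $|V|\ge2$, then $K(G)$ is acyclic.*

*Proof.* Let $G$ have no links and at least two vertices. If $G$ is disconnected, then $K(G)=0$. Otherwise the order cone
$$\{t\in\mathbb R^V/\mathbb R(1,\dots,1):t_a\le t_b\text{ for all arcs }a\to b\}$$
is the cone over a polytope of dimension $|V|-2$. Its faces correspond to the admissible partitions [Ga, §2.1]. The face of $\pi$ consists of the points that are constant on blocks, and it has dimension $|\pi|-1$.

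A generator of $\omega(\pi)$ orients this face, and $t_{B'}-t_B$ is an inward coordinate at the facet that merges $B\to B'$. So (4) is the augmented cellular boundary of the polytope, up to a sign depending only on the degree. Hence $\partial^2=0$ and $K(G)$ is acyclic.

For general $G$, the group $K(G)$ is spanned by elements $[D]\otimes o$ with $D$ connected and acyclic. By (4), $\partial^2([D]\otimes o)$ is the image of the same expression in $K(D)$, which is zero. ∎

Let $L(G)$ be the quotient complex of $K(G)$ formed by the summands for which no block of $\pi$ contains an arc. Its differential merges blocks along links only. Note that $L(G^0)=C(G^0)$.

**Lemma 4.** *The inclusion $C(G^0)\to L(G)$ is a quasi-isomorphism.*

*Proof.* It suffices to show that $L(G\setminus e)\to L(G)$ has acyclic cokernel for each link $e=\{a,b\}$. By Lemma 2, only two types of partition contribute to the cokernel.

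* **Type I.** The vertices $a,b$ lie in one block, which becomes disconnected when $e$ is deleted. The contribution is $C(G/\pi)$.
* **Type II.** The vertices $a,b$ lie in different blocks, $e$ is the only arc or link between these blocks, and merging them gives an admissible partition $\pi'$. The contribution is $C(G/\pi)/C((G\setminus e)/\pi)$. The component of $\partial$ that merges the two blocks maps it isomorphically onto $C(G/\pi')$.

The map $\pi\mapsto\pi'$ is a bijection from type II to type I. Its inverse splits a block at $e$. This creates no directed cycle, because no arc joins the two halves.

The type I summands form a subcomplex of the cokernel. The only component of $\partial$ from type II to type I is the isomorphism just described. So the cokernel is the cone of an isomorphism, and it is acyclic. ∎

**Proposition 5.** *If $|V|\geq2$, then $K(G)$ is acyclic.*

*Proof.* For admissible $\pi$, let $\tau(\pi)$ be the refinement of $\pi$ into the components of the graphs $G^0|B$. It is admissible for $G^0$. Merging along a link preserves $\tau(\pi)$, and merging along an arc lowers $|\tau(\pi)|$.

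Filter by $|\tau(\pi)|$. The associated graded map of the inclusion $K(G^0)\to K(G)$ is
$$\bigoplus_\tau C(G^0/\tau)\longrightarrow\bigoplus_\tau L(G/\tau),$$
where $\tau$ runs over the admissible partitions of $G^0$. This is a quasi-isomorphism by Lemma 4. Now apply Lemma 3 to $G^0$. ∎

## 5. Proofs of Theorems A and B

Let $G$ be connected and acyclic. A *nesting* is a family $N$ of subsets of $V$ of size at least two, pairwise nested or disjoint, which contains $V$ if $|V|\geq 2$. For $T\in N$, let $\pi_T$ be the partition of $T$ into the maximal smaller members of $N$ and the remaining singletons. We require each $\pi_T$ to be admissible for $G|T$. Put
$$G_{N,T}=(G|T)/\pi_T,\qquad M(G)=\bigoplus_N\ \bigotimes_{T\in N}{\downarrow}C(G_{N,T}).\tag{5}$$
For a single vertex, $M(G)=\mathbb Z$.

**Proof of Theorem A.** The rank statement is Lemma 2. Formula (1) is the cobar differential [LV, §6.5] of the cooperad structure in Section 3, so $d^2=0$. On a ternary generator, the coefficient of $\varepsilon d({\downarrow}c)$ is $-\partial^2c=0$. Hence $\varepsilon$ is a map of dg operads.

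An operation $q$ factors as $q_0((q_B)_{B\in\pi})$ if and only if $\pi$ is admissible, and the factorization is then unique up to isomorphism. To see this, contract the blocks one at a time. For admissible $\pi$ each partial quotient is acyclic, since a directed cycle in it would lie in one block or project to a closed directed walk in $G(q)/\pi$.

Iterating, we see that nestings of $G(q)$ correspond to isomorphism classes of factorizations of $q$ along trees whose vertices have at least two inputs. Therefore
$$Q_\infty=\bigoplus_qM(G(q))\otimes k$$
as complexes. Each $M(G)$ is a bounded complex of free abelian groups. So it suffices to prove that $\varepsilon:M(G)\to\mathbb Z$ is a quasi-isomorphism.

We use induction on $|V|$, and assume $|V|\ge2$. Separating the factor $T=V$ in (5) gives
$$M(G)=\bigoplus_{\pi\ne\{V\}}{\downarrow}C(G/\pi)\otimes\bigotimes_{B\in\pi}M(G|B).$$
Let $K_0=\mathbb Z$ be the degree-zero part of $K(G)$, which is the summand $\pi=\{V\}$. Applying $\varepsilon$ to each factor $M(G|B)$ defines a map
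$$\varphi:M(G)\to{\downarrow}(K(G)/K_0).$$

The differential of $M(G)$ has two parts. The first acts on the factors $M(G|B)$; it preserves $\pi$ and is killed by $\varphi$. The second applies some $\Delta_T$ to $C(G/\pi)$ and lowers $|\pi|$. Only its terms with $|T|=2$ survive $\varphi$, and they give $\partial$ up to a sign depending only on the degree. With this sign, $\varphi$ is a chain map.

Filter both sides by $|\pi|$. By the induction hypothesis and the Künneth formula, $\varphi$ is a quasi-isomorphism on the graded pieces, hence a quasi-isomorphism. By Proposition 5, $\partial:{\downarrow}(K(G)/K_0)\to K_0$ is also a quasi-isomorphism. The composite of the two maps is $\varepsilon$. ∎

**Proof of Theorem B.** Any two vertices of $G(\Gamma)$ are adjacent, so $AO(G(\Gamma))$ is the set of linear extensions. Put
$$m_{\Gamma,\ell}=\langle\Gamma,\ell,o_\ell\rangle,\qquad o_\ell=(v_2-v_1)\wedge\dots\wedge(v_n-v_{n-1}).$$
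The group $R(G(\Gamma))$ is spanned by the elements $[\ell_1\sqcup\ell_2]$ for decompositions $\Gamma=\Gamma_1\sqcup\Gamma_2$. Such an element is the sum of all shuffles of $\ell_1$ and $\ell_2$. Permutations act on $\omega(V)$ by their sign, which gives the stated relations.

The quotient $\ell/T$ is acyclic exactly when $T$ is an interval of $\ell$. For $T=\{v_{p+1},\dots,v_{p+q}\}$ we have $o_\ell=(-1)^{(q-1)r}o_{\ell/T}\wedge o_{\ell|T}$. So the sign in (1) becomes $(-1)^{p+r+(q-1)r}=(-1)^{p+qr}$. The remaining claims follow from Theorem A. ∎

## 6. Proof of Theorem C

The module $C(G_S(\Gamma))$ is spanned by those $[D]\otimes o$ in which every arc at a $(1,1)$-cork comes from an edge of $\Gamma$. This property passes to $D|T$ for corks in $T$, and to $D/T$ for corks outside $T$. It also survives shrinking $S$. So $d_1$ preserves $uQ_\infty$ and is quadratic in its generators.

### Step 1: the homology of $d_1$

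Fix a corked graph $(\Gamma,S)$ with vertex set $V$, and let $U\subseteq S$. For $|V|\ge2$, define the subcomplex $M(\Gamma,U)\subseteq M(G(\Gamma))$ by formula (5), after deleting from each $G_{N,T}$ the links at those singleton blocks that are $(1,1)$-vertices of $U$. For $|V|=1$, put $M(\Gamma,\emptyset)=\mathbb Z$ and $M(\Gamma,V)=0$.

Insert $f$ at the corks in $U$ and $u$ at the others, and set
$$A(\Gamma,S)=\bigoplus_{U\subseteq S}M(\Gamma,U)\otimes f_U\otimes u_{S\setminus U}.$$
Then $(uQ_\infty,d_1)$ is the direct sum, over corked graphs, of the coinvariants of $A(\Gamma,S)\otimes k$ under the permutations of $S$ that fix $\Gamma$.

In the connected cases these groups are trivial, because the corks along each directed edge are linearly ordered. For props we assumed $\mathbb Q\subseteq k$. So taking coinvariants is exact in all cases.

**Lemma 6.** *Let $|V|\geq2$. If $U$ contains an isolated $(1,1)$-vertex of $\Gamma$, then $M(\Gamma,U)=0$. Otherwise $\varepsilon:M(\Gamma,U)\to\mathbb Z$ is a quasi-isomorphism.*

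*Proof.* In the connected cases this is Theorem A, so let $Q=\mathsf{Prop}$. An isolated $(1,1)$-vertex in $U$ makes one of the graphs in each summand disconnected. This proves the first claim.

Suppose there is no such vertex. For an admissible partition $\pi$, let $U_\pi$ be the set of elements of $U$ that are singleton blocks. Call $\pi$ *allowed* if no block $B$ with $|B|\geq2$ contains a $(1,1)$-vertex of $U$ that is isolated in $\Gamma|B$. In particular, $\{V\}$ is allowed. By (4),
$$K(\Gamma,U)=\bigoplus_{\pi\text{ allowed}}C(G_{U_\pi}(\Gamma/\pi))$$
is a subcomplex of $K(G(\Gamma))$, and it contains $K(G(\Gamma)^0)$.

Filter it as in Proposition 5. A partition $\pi$ with $\tau(\pi)=\tau$ is allowed exactly when every $(1,1)$-vertex of $U_\tau$ remains a singleton in $\pi$. Equivalently, its blocks are connected in $G_{U_\tau}(\Gamma/\tau)$. So the graded piece indexed by $\tau$ is $L(G_{U_\tau}(\Gamma/\tau))$. Lemmas 4 and 3 now show that $K(\Gamma,U)$ is acyclic.

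By the first claim,
$$M(\Gamma,U)=\bigoplus_{\pi\ne\{V\}\text{ allowed}}{\downarrow}C(G_{U_\pi}(\Gamma/\pi))\otimes\bigotimes_{B\in\pi,\ |B|\ge2}M(\Gamma|B,U\cap B).$$
As in Section 5, induction on $|V|$ shows that $\varphi$ is a quasi-isomorphism from this complex to ${\downarrow}(K(\Gamma,U)/K_0)$. The lemma follows. ∎

Suppose that $|V|\ge2$ and that some cork $s$ is not an isolated $(1,1)$-vertex. By Lemma 6, every inclusion $M(\Gamma,U\cup\{s\})\to M(\Gamma,U)$ is a quasi-isomorphism. The complex $A(\Gamma,S)$ is filtered by the cones of these inclusions, so it is acyclic.

In the remaining cases, either all corks are isolated $(1,1)$-vertices or $\Gamma$ is a single $(0,0)$-cork. Then $A(\Gamma,S)=M(G(\Gamma))\otimes u_S$, whose homology is $\mathbb Z$ in degree zero. Erasing the corks is a bijection from these corked graphs to the operations of $uQ$.

Thus the homology of $d_1$ lies in degree zero, and it has a basis of cycles that $p$ maps bijectively to $uQ$.

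### Step 2: $d^2=0$

First, $pd=0$. It suffices to check this on generators of degree one. For those without corks it is the identity $\varepsilon d=0$. For $x(f_s)$ it is the definition of $d_0$.

The map $d^2$ is a derivation. On a generator $y$ it equals $d_0d_1y$, which is a linear combination of generators. We prove $d^2y=0$ by induction on the degree of $y$. Degrees $0$ and $1$ are trivial.

In degree $2$, we have $p(d^2y)=0$. The map $p$ is injective on the span of the degree-zero generators, so $d^2y=0$.

In higher degrees, $dy$ involves only generators of smaller degree, so $d(d^2y)=d^2(dy)=0$. Taking the quadratic part gives $d_1(d^2y)=0$. Since $d^2y$ has positive degree, Step 1 shows that it is a $d_1$-boundary, hence decomposable. It is also linear in the generators, so it is zero.

### Step 3: conclusion

Filter by the number of corks. The filtration is exhaustive and bounded below. The map $d_1$ preserves this number and $d_0$ lowers it. By Step 1 the first page of the spectral sequence lies in total degree zero, so the sequence degenerates. The cycles found in Step 1 therefore give a basis of the homology of $d$, and $p$ maps this basis to the basis $uQ$. ∎

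## 7. Proof of Theorem D

We use the following theorem of Galashin [Ga, Theorem 1.2]. Take a connected poset with $n\ge2$ elements. Consider the families of convex connected subsets $T$, with $1<|T|<n$, that satisfy two conditions:

* Any two members are nested or disjoint.
* There is no cycle for the relation "$T$ and $T'$ are disjoint, and some element of $T$ is below some element of $T'$".

These families form the boundary complex of a simplicial $(n-2)$-polytope.

For the poset generated by a connected graph $\Gamma$, these families are exactly the nestings of $G=G(\Gamma)$ with $V$ removed. First, a convex subset is connected in the Hasse diagram if and only if it is connected in $G$. Given a nesting $N$, linear extensions of the graphs $G_{N,T}$ combine to a linear extension of $G$ in which all members of $N$ are intervals. This gives convexity and excludes cycles. Conversely, a directed cycle in some $G_{N,T}$ meets one or several non-singleton blocks. The first case contradicts convexity and the second gives a forbidden cycle.

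**Cork-free cells.** Let $\Gamma$ have $n\geq2$ vertices. Let $P(\Gamma)$ be the space of weights $\lambda(T)\in[0,1]$, for $1<|T|<n$, whose support together with $V$ is a nesting. By radial projection it is the cone on Galashin's sphere. So it is an $(n-2)$-ball, whose boundary is the locus where some weight equals $1$.

Prescribing which sets have weight $1$ gives one cell for each nesting $N$. Its closure is the product of the balls belonging to the graphs $G_{N,T}$.

We identify the cellular chains of $P(\Gamma)$ with $M(G)$ by induction on $n$, using $\varepsilon$ for $n=2$. Product orientations identify the chains of the boundary sphere with the decomposable part of $M(G)$. For a generator $x$, formula (1) shows that $dx$ is a reduced cycle with coefficient $\pm1$ on every top cell of this sphere. Identify $x$ with the unique orientation of $P(\Gamma)$ whose boundary is $dx$. This is natural and compatible with substitution.

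**Weighted corked graphs.** A *weight* on $(\Gamma,S)$ is a function $\lambda$ from the nonempty subsets of $V$ to $[0,1]$ such that:

* $\lambda(V)=1$, and $\lambda(\{v\})=1$ for $v\notin S$;
* the sets of positive weight and size at least two form a nesting.

The weights form the space $Y(\Gamma,S)=P(\Gamma)\times[0,1]^S$ if $|V|\ge2$, and a point if $|V|=1$.

If a cork $s$ has weight $0$, erase it and put
$$\lambda'(T)=\max\{\lambda(T),\lambda(T\cup\{s\})\}\qquad(\emptyset\ne T\subseteq V\setminus\{s\}).\tag{6}$$
This is again a weight. Indeed, substituting the unit at the input $s$ of a factorization of $\Gamma$ gives a factorization of the erased graph.

For $q\in uQ$, define $W(q)$ as the disjoint union of the spaces $Y(\Gamma,S)$ over all corked graphs that erase to $q$, modulo the identifications (6).

**Normal forms.** Suppose two corks $s,s'$ have weight $0$. If $\lambda(\{s,s'\})=0$, the two erasures commute. Otherwise $s$ and $s'$ are adjacent, and every set of positive weight contains both or neither. Then erasing either one gives the same result, up to renaming.

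Erasure terminates, so by the diamond lemma each point of $W(q)$ has a unique representative in which all corks have positive weight. Hence $W(q)$ is built by induction on $|S|$. At each stage one attaches finitely many spaces $Y(\Gamma,S)$, along the locus where some cork has weight $0$.

**CW structure.** Divide the normal forms into cells by prescribing $(\Gamma,S)$ and the sets of weight $1$. Each cell is the interior of a product of balls and intervals. Its dimension is
$$\delta(\lambda)=2|V|-1-\#\{T:\lambda(T)=1\}.$$

Every erasure lowers $\delta$. To see this, note that it lowers $|V|$ by one and replaces each set $T$ of weight $1$ by $T\setminus\{s\}$. These sets are pairwise nested or disjoint, so at most one pair $T$, $T\cup\{s\}$ is identified.

A boundary point of a cell has an extra set of weight $1$ or a cork of weight $0$. So its normal form lies in a cell of smaller dimension. Thus $W(q)$ is a CW complex.

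**Contractibility.** Multiply all weights by $t\in[0,1]$, except those of $V$ and of the non-cork singletons. This commutes with (6), so it defines a homotopy on $W(q)$. At $t=0$ every point has the same normal form. It is $q$ with all free weights zero, or the single cork if $q$ is the vertex-free edge.

**Composition.** Substitute one weighted corked graph, with vertex set $V_2$, into a non-cork vertex of another. Subsets of $V_2$ keep their weights. A set that contains $V_2$ or is disjoint from it gets the weight of its image in the outer graph. All other sets get weight $0$. This operation is associative, equivariant and compatible with (6), and it maps a product of cells onto a cell.

**Cellular chains.** The chains of $[0,1]$ relative to $0$ form the complex $f\mapsto u$. So the chains of $Y(\Gamma,S)$, relative to the locus where some cork has weight $0$, form $A(\Gamma,S)$. Hence the cellular chain operad of $W$ is $uQ_\infty$ as a graded operad. Its differential is $d_1+d'$, where $d'$ is a derivation that lowers the number of corks.

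A composite of $r$ generators with $m$ inputs and $c$ corks in total has degree $m+2c-1-r$. Suppose such a composite occurs in $d'y$, where $y$ is a generator with $c_y>c$ corks. Comparing degrees gives $r=2-2(c_y-c)$. Therefore $r=0$, so the composite is an isomorphism of colours and $y=x(f_s)$ has two vertices and one cork.

The cell of such a generator is an interval. It runs from the corolla obtained by erasing $s$ to the point where the cork has weight $1$. Hence $d'=d_0$. ∎
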